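# The first pivotal step: a short proof of the Döhler–Durand–Roquain FDR bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Döhler, Durand and Roquain bounded the false discovery rate of step-up and step-down procedures for independent p-values with arbitrary, heterogeneous null distributions. We prove all four of their bounds with one short argument. It introduces no auxiliary testing procedures and treats both directions at once. The idea is to look at the first comparison whose outcome depends on a given p-value. The same argument extends the bounds to step-up-down procedures and to every binary search for the rejection threshold.

## 1. The theorem

Let $p_1,\dots,p_m$ be independent random variables in $[0,1]$, and let $\mathcal H_0\subseteq[m]=\{1,\dots,m\}$ be the set of true null hypotheses. Let $F_1,\dots,F_m:[0,1]\to[0,1]$ be nondecreasing functions such that
$$
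\mathbb P(p_i\le t)\le F_i(t)\qquad(i\in\mathcal H_0,\ t\in[0,1]).
$$
This covers the model of [7], where $F_i(t)$ is the supremum of $\mathbb P(p_i\le t)$ over the $i$-th null hypothesis. Neither continuity nor super-uniformity is assumed, and ties are allowed.

Fix critical values $0=\tau_0\le\tau_1\le\dots\le\tau_m\le1$ and put
$$
N(k)=\#\{j:p_j\le\tau_k\}.
$$
The usual comparison $p_{(k)}\le\tau_k$ is the same as $N(k)\ge k$. Define $R\in\{0,\dots,m\}$ by
$$
\begin{aligned}
\text{step-up:}\quad &R=\max\{k:N(k)\ge k\},\\
\text{step-down:}\quad &R=\max\{k:N(l)\ge l\text{ for all }l\le k\}.
\end{aligned}
$$
Hypothesis $i$ is rejected when $p_i\le\tau_R$. The false discovery rate is
$$
\mathrm{FDR}=\mathbb E\left[\frac{\#\{i\in\mathcal H_0:p_i\le\tau_R\}}{\max(1,N(R))}\right].
$$

**Theorem 1** (Döhler, Durand and Roquain [7]). *Let $\lambda_k=\tau_m$ for the step-up procedure and $\lambda_k=\tau_k$ for the step-down procedure. Then $\mathrm{FDR}\le\min(B_1,B_2)$, where*
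$$
B_1=\sum_{i=1}^m\max_{k\in[m]}\frac{F_i(\tau_k)}{k},
\qquad
B_2=\max_{k\in[m]}\ \max_{\substack{A\subseteq[m]\\|A|=m-k+1}}\ \frac1k\sum_{i\in A}\frac{F_i(\tau_k)}{1-F_i(\lambda_k)}.
$$

As in [7], $1/0=\infty$. If any denominator vanishes, then $F_i(\tau_m)=1$ for some $i$, and the term $k=m$, $A=\{i\}$ makes $B_2=\infty$.

## 2. Previous work and what is new

Theorem 1 implies FDR control for the procedure of Benjamini and Hochberg [3], the one-stage adaptive procedure of Blanchard and Roquain [6], and the step-down procedure of Gavrilov, Benjamini and Sarkar [9].

Short proofs are known for special cases. Wang [13] collects several for the Benjamini–Hochberg procedure, and the self-consistency method of [5] gives bounds of the type $B_1$. Benditkis and Janssen [2] give a martingale proof for the procedure of [9], which uses the particular form of its critical values.

The substance of the theorem is $B_2$, where the maximum over $k$ stands outside the sum over $i$. One cannot simply exchange the sum and the maximum in $B_1$. Barber and Samworth [1] give independent p-values with $\sum_{i\in\mathcal H_0}\mathbb P(p_i\le t)\le mt$ for which the Benjamini–Hochberg procedure at level $\alpha$ has FDR at least $7\alpha/6$.

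The only earlier proof of the full theorem that I know is the one in [7], which builds on [6, 8, 9, 10]. Recent work such as [14] quotes the result from there. That proof (Appendices B and C of the arXiv version) has three parts:

1. It defines four auxiliary procedures by deleting a p-value, shifting the critical values, or both.
2. It compares their outputs in two lemmas, a three-way equivalence for step-up and a four-way equivalence for step-down. Each lemma also contains a further inclusion of events.
3. It bounds the expectation separately for the two directions.

**What is new.** Section 3 proves Theorem 1 from the definitions, once for both directions, without the auxiliary procedures or their comparison lemmas. They are replaced by one observation:

> If exactly $k-1$ of the p-values other than $p_i$ are at most $\tau_k$, then the question "is $N(k)\ge k$?" is the question "is $p_i\le\tau_k$?".

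Section 4 uses the same proof to extend the theorem to a larger class of procedures. To my knowledge, that extension of $B_2$ is also new.

**What is borrowed.** Conditioning on the other p-values is classical [4, 8, 11]. Introducing the event $\{p_i>\lambda\}$ at the cost of a factor $1/(1-F_i(\lambda))$ comes from [6, 7, 9]. The notion of a pivotal coordinate is standard in percolation and in the analysis of Boolean functions.

## 3. Proof of Theorem 1

List the steps $k\in[m]$ in scanning order: $m,\dots,1$ for step-up and $1,\dots,m$ for step-down. The words *first* and *later* refer to this list. We use only three properties of the procedures.

- **(a)** $N(R)=R$.
- **(b)** If $R\ge1$, then $R$ is a step, and at every step $k$ no later than $R$ we have $N(k)\ge k\iff k\le R$.
- **(c)** $\tau_l\le\lambda_k$ for every step $l$ no later than $k$.

Properties (b) and (c) are immediate from the definitions of $R$ and $\lambda_k$. For (a), we have $R\le N(R)\le m$, and if $R<m$ then $N(R)\le N(R+1)\le R$.

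Put $N_{-i}(k)=\#\{j\ne i:p_j\le\tau_k\}$, and define
$$
\begin{aligned}
K_i&=\text{the first step }k\text{ with }N_{-i}(k)=k-1,\\
K&=\text{the first step }k\text{ with }N(k)=k-1,
\end{aligned}
$$
with value $\infty$ if there is no such step. We call $K_i$ the *first pivotal step* for $i$. It is a function of $(p_j)_{j\ne i}$, so it is independent of $p_i$.

**The bound $B_1$.** Suppose $i$ is rejected. By (a), $R\ge1$ and $N_{-i}(R)=R-1$, so $k=K_i$ is a step no later than $R$. Since $N(k)=k-1+\mathbf 1\{p_i\le\tau_k\}$, property (b) reads
$$
p_i\le\tau_k\iff k\le R.
$$
At least one side holds, because $k>R$ gives $p_i\le\tau_R\le\tau_k$. So both hold. Thus a rejected null $i$ has $p_i\le\tau_{K_i}$ and contributes $1/R\le1/K_i$ to the false discovery proportion. By independence,
$$
\mathrm{FDR}
\le\sum_{i\in\mathcal H_0}\sum_{k=1}^m\frac{\mathbb P(K_i=k,\ p_i\le\tau_k)}{k}
\le\sum_{i\in\mathcal H_0}\sum_{k=1}^m\frac{F_i(\tau_k)}{k}\,\mathbb P(K_i=k).
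\tag{1}
$$
The right side is at most $B_1$.

**The bound $B_2$.** We may assume that no denominator vanishes. If $p_i>\lambda_k$, then by (c) the counts $N$ and $N_{-i}$ agree at step $k$ and at all earlier steps, so $K_i=k$ implies $K=k$. Hence, for $i\in\mathcal H_0$,
$$
\bigl(1-F_i(\lambda_k)\bigr)\,\mathbb P(K_i=k)
\le\mathbb P(K_i=k,\ p_i>\lambda_k)
\le\mathbb P(K=k,\ p_i>\tau_k).
$$
Substitute this into (1) and add the nonnegative terms with $i\notin\mathcal H_0$:
$$
\mathrm{FDR}\le\sum_{k=1}^m\mathbb E\left[\mathbf 1\{K=k\}\ \frac1k\sum_{i:\,p_i>\tau_k}\frac{F_i(\tau_k)}{1-F_i(\lambda_k)}\right].
$$
On $\{K=k\}$ the inner sum has exactly $m-N(k)=m-k+1$ terms. The right side is therefore at most $B_2\sum_{k=1}^m\mathbb P(K=k)\le B_2$. $\qquad\blacksquare$

**Remarks.**

1. The proof only needs each null $p_i$ to be independent of the vector of the other p-values. The non-null p-values may depend on each other arbitrarily.
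2. The two denominators in Theorem 1 have a single explanation: $\lambda_k$ is the largest threshold examined up to and including step $k$.
3. In the notation of [7], $K_i$ equals $\hat k'^{-i}+1$ for step-up and $\tilde k^{-i}+1$ for step-down. There, these numbers are outputs of different procedures, and the lemmas are needed to compare those outputs with $R$. Defining $K_i$ by the equation $N_{-i}(k)=k-1$ lets us read the required comparison directly from (b).

## 4. The same proof for any binary search

This section is not needed for Theorem 1.

Fix a binary search tree on $[m]$. Each $k\in[m]$ labels one node, with smaller labels in its left subtree and larger labels in its right subtree. The associated procedure starts at the root. At node $k$ it asks whether $N(k)\ge k$, moving right if the answer is yes and left if it is no. It stops when the required child is absent. Let $R$ be the largest visited node with answer yes, or $0$ if there is none. Reject $i$ when $p_i\le\tau_R$.

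Step-up is the path $m,m-1,\dots,1$, and step-down is the path $1,2,\dots,m$. The step-up-down procedure of order $r$ [11, 12] is the tree with root $r$, left path $r-1,\dots,1$ and right path $r+1,\dots,m$.

**Theorem 2.** *For every binary search tree, $\mathrm{FDR}\le\min(B_1,B_2)$, where*
$$
\lambda_k=\max\{\tau_l:\ l=k\text{ or }l\text{ is an ancestor of }k\}.
$$
*In particular, for the step-up-down procedure of order $r$ the bounds hold with $\lambda_k=\tau_{\max(k,r)}$.*

*Proof.* Take the steps to be the visited nodes, in the order visited.

At each stage the remaining subtree consists of the integers strictly between the largest "yes" so far (initially $0$) and the smallest "no" so far (initially $m+1$). At the end these two numbers are $R$ and $R+1$. This gives (b). It also gives $N(R)\ge R$, and $N(R+1)\le R$ if $R<m$, so (a) follows as before. Property (c) holds because the steps before a visited node are its ancestors.

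The list of steps is now random, so we must check that $K_i$ still depends only on $(p_j)_{j\ne i}$. At a node $l$ with $N_{-i}(l)\ne l-1$,
$$
N(l)\ge l\iff N_{-i}(l)\ge l.
$$
Hence the search can be followed without looking at $p_i$ until it reaches the first pivotal step for $i$. The proof in Section 3 now applies word for word. $\qquad\blacksquare$

Theorem 2 yields explicit adaptive step-up-down procedures with finite-sample FDR control.

**Corollary 3.** *Suppose $\mathbb P(p_i\le t)\le t$ for all $i\in\mathcal H_0$ and $t\in[0,1]$. Fix $\alpha\in(0,1)$ and $r\in[m]$, and put*
$$
c_k=\frac{\alpha k}{m-k+1},\qquad \tau_k=\frac{c_k}{1+c_{\max(k,r)}}\qquad(k\in[m]).
$$
*The step-up-down procedure of order $r$ with these critical values has $\mathrm{FDR}\le\alpha$.*

*Proof.* The $c_k$ are positive and increasing, so the $\tau_k$ are increasing and lie in $(0,1)$. Take $F_i(t)=t$. Since $1-\lambda_k=1/(1+c_{\max(k,r)})$, we have $\tau_k/(1-\lambda_k)=c_k$. Every expression in the maximum defining $B_2$ therefore equals $(m-k+1)c_k/k=\alpha$. $\qquad\blacksquare$

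The case $r=1$ is the procedure of Gavrilov, Benjamini and Sarkar [9].
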